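# Sector-Dependent Relaxation of Trimers on a Line: Proof of the Power Laws, and a Screening Effect

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider deposition and evaporation of trimers at equal rates, in sectors whose irreducible string has positive density. Through an exact mapping to a constrained exclusion process, we prove the decay laws $t^{-1/4}$, $t^{-1/2}$ and $t^{-(1+\phi)/4}$ that Barma and Dhar obtained from a conjectured equivalence with hard core walkers. For the alternating string we prove stretched exponential decay, with stretching exponent between $1/3$ and $1/2$. The conjecture itself is false as stated, because the conserved spins are screened. We give two strings which agree on one sublattice, and for which the autocorrelation on that sublattice decays as $t^{-1/2}$ and faster than any power, respectively.

---

One conservation law is enough to replace exponential relaxation by a diffusive tail. With infinitely many, the form of the tail can depend on the initial state. A standard example is deposition and evaporation of trimers on a line [1,2]. Barma and Dhar [3] found several decay laws in simulations of this model. They accounted for them by conjecturing that it relaxes like a gas of hard core random walkers with conserved spins (HCRWS).

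That picture was later applied to coloured dimers [4]. It is exact for reconstituting dimers [5] and for some constrained circuits [6], which reduce to simple exclusion. Spohn [7] proved stretched exponential bounds for a constrained Ising chain of the same kind. For trimers no such reduction is known, and to our knowledge none of the decay laws has been proved. Here we prove the power laws, bound the stretched exponential on both sides, and correct the rule which assigns a decay law to a sector.

Each site carries a spin $S_i=\pm1$, and three equal adjacent spins flip together at rate 1. Deleting such triples until none remains gives the irreducible string (IS), which is conserved and labels the sector [2]. Let $T_i$ be the IS of the spins to the right of site $i$, and let $c$ be the first letter of $T_{i-1}$. There are two possibilities at site $i$, which we record in a variable $\eta_i$:

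$$
\begin{aligned}
\eta_i=0:&\quad S_i=c, && T_i=T_{i-1}\text{ without its first letter};\\
\eta_i=1:&\quad S_i=-c, && T_i=(-c)(-c)\,T_{i-1}.
\end{aligned}\tag{1}
$$

Call a 0/1 word a *tree* if the partial sums of $1-3\eta_i$ first reach 1 at its last letter. A tree is either 0, or 1 followed by three trees. This is the Łukasiewicz code for ternary trees, with the ones as nodes. The number $\tau_m$ of trees with $m$ nodes satisfies

$$
\tau_m=\frac1{2m+1}\binom{3m}{m}\asymp(m+1)^{-3/2}(27/4)^m,\qquad \tau_{m+1}\le\tfrac{27}4\tau_m .
$$

Each tree uses up one letter of the IS. On a finite line, a configuration in a given sector is therefore a sequence of trees followed by a completely reducible segment. Fixing the pressure instead of the length makes the trees independent, with weights $y^m$; compare Eq. (2) of [3]. Equivalently, the $\eta_i$ are independent with mean $p$, where $y=p(1-p)^2$, and the density of the IS is $\rho=1-3p$. We take $0<p<1/3$. Then $y<4/27$, and tree sizes have exponential tails.

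We define the steady state on the infinite line accordingly. Let $\alpha=(\alpha_j)_{j\in\mathbb Z}$ be an irreducible string whose law $Q$ is invariant under the shift $(\theta\alpha)_j=\alpha_{j+3}$. For a periodic string, $Q$ is uniform on its $\theta$-orbit. Let $\mu$ be the product of $Q$ and the Bernoulli law of $\eta$, and write $\langle\cdot\rangle$ for its average. Put $h_0=0$ and $h_i-h_{i-1}=1-3\eta_i$. At a *record*, meaning a site with $h_i=\max_{j\le i}h_j$, set $T_i=\alpha_{h_i+1}\alpha_{h_i+2}\cdots$. Rule (1) then determines all the spins.

We study

$$
C(t)=\langle S_0(t)S_0(0)\rangle-\langle S_0\rangle^2,\qquad \sigma^2(t)=\langle X_t^2\rangle ,
$$

where $X_t$ is the change during time $t$ in the length of the IS on the right of the origin. The other two sublattices are covered by shifting $Q$ by one or two letters.

Let $m_k=\langle\alpha_k\rangle$ and $M=m_0+m_1+m_2$. The decay is governed by the *screened spin* $\beta$ and by the mean magnetization $F$:

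$$
\beta=\alpha_0-\frac{p}{1+p}(\alpha_0+\alpha_1+\alpha_2),\qquad F(p)=(1-3p)\Big(m_0-\frac{pM}{1+p}\Big).\tag{2}
$$

Let $\nu$ be the spectral measure of the sequence $\beta\circ\theta^n-\langle\beta\rangle$. Let $\bar\nu$ be the sum of the spectral measures of the three sequences $\alpha_{3n+k}-m_k$, so that $\nu\lesssim\bar\nu$. The symbols $\lesssim$ and $\asymp$ hide constants depending only on $p$ and $Q$. So do the positive constants $c,K$ in estimates, which may change from line to line. Statements about $t$ refer to large $t$.

**Theorem 1.** *For every $Q$, $\sigma^2(t)\asymp t^{1/2}$. Moreover:*

*(a) Suppose that $\nu[-q,q]\asymp q^{1+\phi}$ and $\bar\nu[-q,q]\lesssim q^{1+\phi}$ for small $q$, with $-1<\phi<3$. If $\phi\le1$, or if $m_0=M=0$, then $C(t)\asymp t^{-(1+\phi)/4}$.*

*(b) If $\bar\nu[-q,q]\lesssim q^2$ and $F'(p)\neq0$, then $C(t)\asymp t^{-1/2}$.*

*(c) If $\bar\nu$ vanishes near $q=0$ and $m_0=M=0$, then $\int_0^\infty C(t)\,dt<\infty$.*

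**Theorem 2.** *For every $Q$,*
$$C(t)\ge\exp\big(-Kt^{1/2}(\log t)^{3/2}\big).$$
*If $\alpha$ is periodic and $\theta^{k_0}\alpha=-\alpha$ for some $k_0$, then also*
$$C(t)\le\exp(-ct^{1/3}).$$

We begin with the dynamics of $\eta$. Suppose that $T_{i-1}$ starts with $cc'$. By (1), the trimer $(-c)^3$ on sites $i,i+1,i+2$ has code 100. The trimer $c^3$ has code 010 if $c'=-c$, and 001 if $c'=c$. In all cases $T_{i+2}=T_{i-1}$. The flip $\Phi_i$ of this triple therefore acts as

$$
100\leftrightarrow010\quad(c'=-c),\qquad 100\leftrightarrow001\quad(c'=c),
$$

and does nothing otherwise. This is an exclusion process whose allowed jumps depend on the IS.

Let $\pi_{xx'}$ exchange $\eta_x$ and $\eta_{x'}$, keeping $h$ fixed far away. If $x\le0<x'$, this changes $h_0$. We restore $h_0=0$ by the relabelling $\alpha\to\theta^{\eta_x-\eta_{x'}}\alpha$. Every exchange preserves $\mu$. So does $\Phi_i$, because it does not alter $T_{i-1}$. Thus $\mu$ is reversible, with Dirichlet form

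$$
\mathcal E(f)=\tfrac12\sum_i\|\nabla_if\|^2,\qquad \nabla_if=f\circ\Phi_i-f .
$$

Here $\|\cdot\|$ is the $L^2(\mu)$ norm. The semigroup $P_t$ is the limit of the semigroups with flips restricted to $|i|\le n$. By monotone convergence of forms [8], the domain of $\mathcal E$ contains every $f\in L^2$ for which the sum is finite. In particular $C(t)$ is nonnegative and nonincreasing, and $C(2t)=\|P_tS_0-\langle S_0\rangle\|^2$.

The word 100 can travel through any configuration, like the mobile clusters of constrained lattice gases [9]. To use this, take an interval $J$ of $N$ sites and condition on everything outside it. If $J$ contains the origin, first replace $\alpha$ by $\theta^e\alpha$, where $e=\sum_{x\in J,\,x\le0}\eta_x$. This preserves the product law, and exchanges inside $J$ then act on $\eta$ alone. For a word $z$ of length $N-3$, let $z^j$ be $z$ with 100 inserted after its $j$th letter. Put

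$$
D(z)=\sum_j|f(z^{j+1})-f(z^j)|^2,\qquad \mathcal E_J(f)=\sum_{i\in J}\|\nabla_if\|^2 .
$$

**Lemma 1.** *We have $|f(z^j)-f(z^k)|^2\le ND(z)$. If $z$ is Bernoulli and the exterior is averaged, $\langle D\rangle\lesssim\mathcal E_J(f)$.*

*Proof.* The first claim is the Cauchy–Schwarz inequality. For the second, write $\bar c=-c$. The code 1000 spells $\bar c\bar c\bar cc$, and 0100 spells $cccc$ or $c\bar c\bar c\bar c$. The code 1001 spells $\bar c\bar c\bar c\bar c$, and 1100 spells $\bar cccc$. So at most two flips on these four sites lead from $z^j$ to $z^{j+1}$. Flips preserve $\mu$, and $z^j$ has $y$ times the probability of $z$. ∎

We also need a theorem of Luczak and Winkler [10]. There is a random sequence $t(0),t(1),\dots$ in which $t(m)$ is uniform among the ternary trees with $m$ nodes, and $t(m+1)$ is $t(m)$ with one node added. In our code, adding a node is an insertion of 100. Similar couplings were used for spectral gaps in [11].

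Read successive trees starting at site $i$. Let $n_i$ be the total length of the first two, and $\bar n_i$ that of the first eleven. Define

$$
\mathcal E^+(f)=\sum_i\|f\circ\pi_{i,i+1}-f\|^2,\qquad \mathcal E^-(f)=\sum_i\big\langle n_i^{-6}\,|f\circ\pi_{i,i+1}-f|^2\big\rangle .
$$

The rates in these two forms do not depend on $\alpha$.

**Lemma 2.** *We have $\mathcal E^-\lesssim\mathcal E\lesssim\mathcal E^+$. For $x<x'$ and $W=\sum_{i=x}^{x'-1}\bar n_i^{\,6}$,*

$$
\big\langle|f\circ\pi_{xx'}-f|^2/W\big\rangle\lesssim\mathcal E^-(f),\qquad \|f\circ\pi_{xx'}-f\|_{4/3}\lesssim\sqrt{(x'-x)\,\mathcal E^-(f)} .\tag{3}
$$

*Proof.* A flip is a product of at most three adjacent exchanges, so $\mathcal E\lesssim\mathcal E^+$.

For the other comparison, let $J$ consist of $3m+2$ sites starting at $i$, with $m\ge1$. The event $n_i=3m+2$ says that $\eta_J$ is a pair of trees with $m$ nodes in all. The set of such pairs is invariant under $\pi_{i,i+1}$ and has at most $\tau_{m+1}$ elements.

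Take three independent growth sequences $t,t',t''$, and start from a uniform pair $(t(a),t'(m-a))$. Pass through $(t(k),t'(m-k))$ for $k=a,\dots,0$, and then through $(t''(k),t'(m-k))$ for $k=0,\dots,m$. The final pair is independent of the initial pair, so the mean square change of $f$ bounds its variance over pairs.

Each of the at most $2m$ steps moves one cluster 100. Given $a$, the word $z$ left on removing this cluster is a pair of independent uniform trees of prescribed sizes. It takes any given value with probability $\lesssim m^3(4/27)^m$, and each value can occur in at most two steps. By Lemma 1 the variance is $\lesssim m^5(4/27)^m\sum_zD(z)$. The probability of the whole set of pairs is $\lesssim m^{-3/2}(27/4)^m$ times that of any one $z$. Hence

$$
\big\langle|f\circ\pi_{i,i+1}-f|^2;\ n_i=3m+2\big\rangle\lesssim m^{7/2}\mathcal E_J(f).
$$

Multiply by $n_i^{-6}$ and sum over $i$ and $m$. Each site lies in $3m+2$ such intervals, and $\sum m^{-3/2}$ converges. This gives $\mathcal E^-\lesssim\mathcal E$.

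To obtain (3), carry $\eta_x$ to $x'$ by adjacent exchanges, and then carry $\eta_{x'}$ back to $x$. Each bond is used at most twice. When $(i,i+1)$ is used, the current configuration differs from $\eta$ in at most three sites $\ge i$. These lower the partial sums by at most 9, so the current value of $n_i$ is at most $\bar n_i(\eta)$. Cauchy–Schwarz with weights $n_i^6$ gives the first bound. The second follows by Hölder's inequality, since $\|W\|_2\lesssim x'-x$. ∎

We can now estimate the Laplace transform $R(\lambda)=\int_0^\infty e^{-\lambda t}C(t)\,dt$ for $0<\lambda\le1$. Put

$$
\|u\|_\pm^2=\sup_f\frac{|\langle\bar uf\rangle|^2}{\lambda\|f\|^2+\mathcal E^\pm(f)} .
$$

The same supremum with $\mathcal E$ and $u=S_0-\langle S_0\rangle$ equals $R(\lambda)$. For this $u$, Lemma 2 gives $\|u\|_+^2\lesssim R(\lambda)\lesssim\|u\|_-^2$.

The forms $\mathcal E^\pm$ commute with $\theta$, so we may pass to Fourier modes of the IS. For $|q|\le\pi$, replace $\alpha$ by a uniform phase $\omega$ with $\theta\omega=e^{iq}\omega$, and restrict to functions $\omega g(\eta)$. An exchange across the origin then acts as $g\mapsto e^{iq(\eta_x-\eta_{x'})}g(\eta^{xx'})$, and (3) remains valid. Call the resulting norms $\|\cdot\|_{q,\pm}$. If $a(\alpha)$ has spectral measure $\nu_a$, the spectral theorem for $\theta$ gives

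$$
\Big\|\sum_n(a\circ\theta^n)\,b_n(\eta)\Big\|_\pm^2=\int\Big\|\sum_ne^{iqn}b_n\Big\|_{q,\pm}^2\,\nu_a(d q).\tag{4}
$$

Write $e_x=\eta_x-p$. Call a bounded function $B$ of $(\eta_x)_{x\le0}$ *quasi-local* if it agrees with a function of $\eta_{-n},\dots,\eta_0$ except with probability $Ke^{-cn}$. Its martingale expansion is then

$$
B-\langle B\rangle=\sum_{n\ge0}e_{-n}B_n,\qquad \|B_n\|_4\lesssim e^{-cn},\tag{5}
$$

where $B_n$ depends only on the sites in $(-n,0]$.

**Lemma 3.** *Uniformly in $q$, and for quasi-local $B$,*

$$
\|1\|_{q,\pm}^2\asymp\frac1{\lambda+q^4},\qquad \|B-\langle B\rangle\|_{q,-}^2\lesssim\frac1{\sqrt\lambda+q^2}.
$$

*Proof.* For the lower bound use

$$
g=\exp\Big(iq\sum_{x\le0}G(x)e_x\Big),\qquad G(x)=(1-|x|/r)_+ .\tag{6}
$$

This spreads the phase at the origin evenly over $r$ bonds, so $\mathcal E^\pm(\omega g)\lesssim q^2/r$. With $r=\lceil q^{-2}\rceil$ we have $|\langle g\rangle|\ge c$, which gives the bound. For $q=0$ take $g=1$.

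For the upper bounds take any $g$, and put $\mathcal D=\mathcal E^-(\omega g)$. Let $\mathcal A_r$ be conditional expectation given $\eta$ on $(-r,r]$, and put $d(r)=\|\mathcal A_rg\|_{4/3}$. For $x\in(-2r,-r]$ and $x'\in(r,2r]$, (3) gives

$$
\Big\|\mathcal A_r\Big[\big(e^{iq}(1-\eta_x)\eta_{x'}-\eta_x(1-\eta_{x'})\big)g\Big]\Big\|_{4/3}\lesssim\sqrt{r\mathcal D}.
$$

Average over $x$ and $x'$. The factor multiplying $g$ becomes $(e^{iq}-1)p(1-p)+\xi$. Here $\xi$ depends only on $(-2r,2r]\setminus(-r,r]$, and $\|\xi\|_4\lesssim r^{-1/2}$. The conditional Hölder inequality yields

$$
|q|\,d(r)\le K\sqrt{r\mathcal D}+Kr^{-1/2}d(2r).
$$

For $r\ge r_q=\lceil4K^2/q^2\rceil$, the last term is at most $|q|d(2r)/2$. Since $d\le\|g\|$, iteration gives

$$
d(r)\lesssim|q|^{-1}\sqrt{r\mathcal D}\qquad(r\ge r_q).\tag{7}
$$

Thus $|\langle g\rangle|\le d(r_q)\lesssim q^{-2}\sqrt{\mathcal D}$. Together with $|\langle g\rangle|\le\|g\|$, this proves the first claim.

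Next, if $x,x'\le0$ and $H$ does not depend on $\eta_x,\eta_{x'}$, then (3) gives

$$
|\langle(e_x-e_{x'})Hg\rangle|\lesssim\|H\|_4\sqrt{|x-x'|\mathcal D}.\tag{8}
$$

In the $n$th term of (5), use this to replace $e_{-n}$ by the average of $e_x$ over $[-n-r,-n)$. We find

$$
|\langle e_{-n}B_ng\rangle|\lesssim e^{-cn}\big(\sqrt{r\mathcal D}+r^{-1/2}d(n+r+1)\big).
$$

Sum over $n$. The choice $r=\lceil\lambda^{-1/2}\rceil$, with $d\le\|g\|$, bounds the squared norm by $K\lambda^{-1/2}$. The choice $r=r_q$, with (7), bounds it by $Kq^{-2}$. ∎

The screening appears when $S_0$ is written in these variables. Site 0 belongs to the tree which uses up $\alpha_\kappa$, where $\kappa=1+\max_{j<0}h_j\ge0$. By (1), $S_0=s(\eta)\,\alpha_\kappa$ with $s=\pm1$. For $k=0,1,2$ put

$$
b_k^q=s\,e^{iq\lfloor\kappa/3\rfloor}\,\mathbf 1(\kappa\equiv k \bmod 3),\qquad b_k=b_k^0 .
$$

These functions are quasi-local uniformly in $q$, because the last record is exponentially unlikely to be far away. Also $\langle b_k^q-b_k\rangle=O(|q|)$.

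Let $w\alpha_j$ be the mean total spin of the tree which uses up $\alpha_j$. The recursive description of trees gives

$$
w=(1-p)+p(-1-2w+w),\qquad\text{so}\qquad \frac{w-1}3=-\frac p{1+p}.
$$

The spins of this tree form a completely reducible word followed by $\alpha_j$, which sits at a site congruent to $j$ modulo 3. A completely reducible word has equal magnetization on the three sublattices. Since there are $\rho$ trees per site, averaging over translations gives

$$
\langle b_k\rangle=\rho\Big(\delta_{k0}-\frac p{1+p}\Big).
$$

In particular $\langle S_0\rangle=F(p)$. Each conserved spin thus carries a cloud of opposite sign, spread over all three sublattices.

*Proof of Theorem 1.* Put $b=\sum_km_kb_k$, and define $\psi$ by

$$
S_0-F=(b-F)+\rho(\beta-\langle\beta\rangle)+\psi .
$$

Then $\psi$ is a sum of three functions of the form in (4), with $a=\alpha_k-m_k$ and Fourier component $b_k^q-\langle b_k\rangle$. By Lemma 3,

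$$
\|\beta-\langle\beta\rangle\|_\pm^2\asymp I:=\int\frac{\nu(dq)}{\lambda+q^4},\qquad \|\psi\|_\pm^2\lesssim\bar I:=\int\frac{\bar\nu(dq)}{\sqrt\lambda+q^2}.
$$

The function $b-F$ depends on $\eta$ alone, while the other two terms have zero $Q$-average. These two parts are orthogonal in both norms. Hence

$$
c\|b-F\|_+^2+(cI-K\bar I)_+\ \le\ R(\lambda)\ \lesssim\ \|b-F\|_-^2+I+\bar I .\tag{9}
$$

Lemma 3 at $q=0$ gives $\|b-F\|_-^2\lesssim\lambda^{-1/2}$. For finer estimates, apply (5) three times in succession:

$$
b-F=\sum_nc_ne_{-n}+\sum_{n>n'}c_{nn'}e_{-n}e_{-n'}+\sum_{n>n'>n''}e_{-n}e_{-n'}e_{-n''}B_{nn'n''}.
$$

All coefficients have $L^4$ norm $\lesssim e^{-cn}$, and $B_{nn'n''}$ depends only on $(-n'',0]$. The exponential bounds allow termwise averaging at densities near $p$. This shows that $\sum c_n=F'(p)$ and $\sum c_{nn'}=F''(p)/2$.

The test function $f=\sum_x(1-|x|/r)_+e_x$ has $\|f\|^2\lesssim r$ and $\mathcal E^+(f)\lesssim1/r$. Moreover $\langle bf\rangle\to p(1-p)F'(p)$ as $r\to\infty$. Taking $r=\lceil\lambda^{-1/2}\rceil$ gives $\|b-F\|_+^2\gtrsim\lambda^{-1/2}$ for small $\lambda$ whenever $F'(p)\ne0$.

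If $m_0=M=0$, then $F\equiv0$, and we claim that $\|b\|_-\lesssim1$. By (8), we may replace every linear monomial by $e_0$ and every quadratic monomial by $e_{-1}e_0$, at total cost $\lesssim\sqrt{\mathcal D}$. These terms then cancel.

In a cubic term, let $\xi_j$ be the average of $e_x$ over $-n-2^{j+1}<x\le-n-2^j$. Replace the three factors by $\xi_0\xi_1\xi_2$, at cost $\lesssim e^{-cn}\sqrt{\mathcal D}$. Then replace $\xi_j$ by $\xi_{j+3}$ for $j=0,1,\dots$ in turn. By (8), step $j$ costs

$$
\lesssim e^{-cn}\,2^{j/2}\|\xi_{j+1}\xi_{j+2}\|_4\sqrt{\mathcal D}\lesssim e^{-cn}\,2^{-j/2}\sqrt{\mathcal D}.
$$

These costs are summable and the product tends to zero in $L^2$, which proves the claim.

In case (a), $I\asymp\lambda^{(\phi-3)/4}$ and $\bar I=o(I)$, so (9) gives $R\asymp\lambda^{(\phi-3)/4}$ as $\lambda\to0$. In case (b) it gives $R\asymp\lambda^{-1/2}$. In case (c) it shows that $R$ is bounded.

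Now $R\asymp\lambda^{\gamma-1}$ with $0<\gamma<1$ implies $C(t)\asymp t^{-\gamma}$. Indeed, monotonicity gives $tC(t)\le eR(1/t)$, which is the upper bound. It then gives $R(\delta/t)\le Kt^{1-\gamma}+tC(t)/\delta$, which is the lower bound once $\delta$ is small.

For $\sigma^2$, adjoin the phase $\omega$ to $\alpha$; Lemma 2 is unaffected. Then $\langle\bar\omega P_t\omega\rangle=\langle\cos(qX_t/3)\rangle$. This function of $t$ is nonnegative and nonincreasing, and its Laplace transform is $\lesssim q^{-4}$ by Lemma 3. Hence

$$
1-q^2\sigma^2(t)/18\le K/(tq^4).
$$

Taking $q$ to be a large multiple of $t^{-1/4}$ gives $\sigma^2\gtrsim t^{1/2}$.

Conversely, for $f=\omega g$ with $g$ as in (6), we have $1-\langle\bar fP_tf\rangle\le t\mathcal E(f)\lesssim tq^2/r$. Divide by $q^2$ and let $q\to0$. By Fatou's lemma, the increment of $h_0/3+\sum_{x\le0}G(x)e_x$, taken without relabelling, has mean square $\lesssim t/r$. The sum has variance at most $r$. So $\sigma^2\lesssim t/r+r$, and we take $r\approx t^{1/2}$. ∎

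Comparison of Dirichlet forms does not by itself give decay faster than $1/t$. For Theorem 2 we use the true semigroup, and first show that large trees carry little of any function with small energy. Let $s_i$ be the number of nodes of the tree starting at site $i$.

**Lemma 4.** *There is $\vartheta<1$ such that, for real $u$ with $|u|\le1$ and $J=[i,i+N)$,*

$$
\langle u^2;\ s_i>\ell\rangle\lesssim\vartheta^\ell\|u\|^2+N\mathcal E_J(u)+e^{-cN}.
$$

*Proof.* Choose a small $\epsilon>0$ with $\vartheta=(27y/4)(1+2\epsilon)<1$. Write $\eta_J$ as a tree with $m$ nodes followed by a word $\zeta$. Except with probability $Ke^{-cN}$, we have $m\le\epsilon yN/2$, and $\zeta$ contains 100 at most $(1+\epsilon)y|\zeta|$ times. Restrict to this event and fix $m$.

Remove the nodes one at a time by the reversed growth sequence. After each removal, insert 100 at a uniformly chosen position in the second part of the word. A removal multiplies the bound on the density, relative to the Bernoulli law, by at most $27y/4$. An insertion adds at most one occurrence of 100, so there are never more than $(1+2\epsilon)y|\zeta|$ occurrences. An insertion therefore multiplies the density bound by at most $1+2\epsilon$.

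It follows that the final word $z_*$ has density at most $\vartheta^m$. The word $z_j$ obtained just after removal $j+1$ has density at most $\vartheta^j$, and its first tree has $m-j-1$ nodes. By Lemma 1 and Cauchy–Schwarz,

$$
u(\eta_J)^2\lesssim u(z_*)^2+N\sum_{j<m}\vartheta^{-j/2}D(z_j).
$$

Average, and sum over $m>\ell$. For fixed $j$, the supports of $z_j$ for different $m$ are disjoint. The last term therefore contributes $\lesssim N\sum_j\vartheta^{j/2}\langle D\rangle\lesssim N\mathcal E_J(u)$. ∎

*Proof of the upper bound in Theorem 2.* Fix $1\ll r\le t$, and put $u=P_sS_0$ with $s\le t$. Global spin reversal commutes with the dynamics, so $u\circ\theta^{k_0}=-u$. Also $|u|\le1$.

We first localize $u$, following the cutoff estimate of [12]. Let $E_k$ be conditional expectation given the spins in $[-k,k]$. Put $\Delta_0=E_0$, $\Delta_k=E_k-E_{k-1}$ for $1\le k\le r$, and $\Delta_{r+1}=1-E_r$. Let $V=\sum_ke^{\delta k}\Delta_k$, with $0<\delta\le1$.

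The orthogonal projection $\Pi_i=-\nabla_i/2$ commutes with $E_k$ unless the triple straddles an end of $[-k,k]$. So it commutes with all the $\Delta_k$ except at most three consecutive ones. On the sum of these exceptional ranges, $V$ is a multiple of $e^Z$ with $Z$ self-adjoint and $\|Z\|\le\delta$. For real $v$ in that space,

$$
\langle(\Pi_ie^Zv)(\Pi_ie^{-Z}v)\rangle=\|\Pi_i\cosh Z\,v\|^2-\|\Pi_i\sinh Z\,v\|^2\ge-K\delta^2\|v\|^2 .
$$

Each $\Delta_k$ is exceptional for boundedly many $i$. Hence $\partial_s\|Vu\|^2\le K\delta^2\|Vu\|^2$ for the restricted semigroups, and the integrated bound passes to the limit. With $\delta=cr/t$ we obtain $\|u-E_ru\|\le e^{-cr^2/t}$.

Let $v$ be the conditional expectation of $u$ given $\alpha$ and $\eta$ on $(-2r,2r]$. These data determine the spins in $[-r,r]$ except with probability $Ke^{-cr}$. Therefore $\|u-v\|\lesssim e^{-cr^2/t}$.

Let $\pi=\pi_{-2r,2r+1}$. When the two exchanged letters differ, $v\circ\pi=v\circ\theta^{\pm1}$. Since $v\circ\theta^{k_0}=-v$, we have $2\|v\|\le k_0\|v\circ\theta^{\pm1}-v\|$. As $v$ does not depend on those two letters,

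$$
\|u\|^2\lesssim\|u\circ\pi-u\|^2+e^{-cr^2/t}.
$$

The function $|u\circ\pi-u|$ is $\pi$-invariant. Apply (3) on the set where $W$ or $W\circ\pi$ is at most $K_0r$, with $K_0$ a large constant. This gives

$$
\|u\circ\pi-u\|^2\lesssim r\mathcal E(u)+\langle u^2;\ W>K_0r\rangle .
$$

Put $\ell=\lceil\log^2r\rceil$ and $\ell'=11(3\ell+1)$. If $s_i\le\ell$ throughout $[-2r,3r]$, then $W=\sum\min(\bar n_i,\ell')^6$. This truncated sum has mean $\lesssim r$, and changing one letter changes it by at most $\ell'^7$. By the bounded differences inequality, it exceeds $K_0r$ with probability at most $e^{-\sqrt r}$.

On the complementary event, use Lemma 4 with $N=\lceil\sqrt r\rceil$ and sum over $i$. The contribution is $\lesssim r\vartheta^\ell\|u\|^2+r\mathcal E(u)+e^{-c\sqrt r}$. The first term can be absorbed, since $r\vartheta^\ell\to0$. Thus

$$
\|u\|^2\lesssim r\mathcal E(u)+e^{-cr^2/t}+e^{-c\sqrt r}.
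$$

Now $\partial_s\|u\|^2=-2\mathcal E(u)$, so

$$
C(2t)\lesssim e^{-ct/r}+e^{-cr^2/t}+e^{-c\sqrt r}.
$$

Take $r\approx t^{2/3}$. ∎

The lower bound comes from rare regions free of trimers, like the voids of [13]. We control the filling of such a region by a local entropy estimate in the manner of [14].

*Proof of the lower bound in Theorem 2.* Let $\Omega_r$ be the event that $-r-1$ is a record and $\eta=0$ on $[-r,r]$. On it, $S_i=\alpha_i$ for $|i|\le r$. Records have density at least $\rho$, so $\mu(\Omega_r)\ge\rho(1-p)^{2r+1}$.

Let $\mu'$ be the steady state with the same $Q$ and with $p'=t^{-4}$. Start the process from the equal mixture of $\mu(\cdot\mid\Omega_r)$ and $\mu'$. At time $s$, let $f_k$ be the density of the spins in $[-k,k]$ relative to $\mu'$. Then $f_k\ge1/2$. Put $H_k=\langle f_k\log f_k\rangle'$, where the prime denotes the $\mu'$-average.

Extending a spin word by one letter multiplies its $\mu'$-probability by at least $y'=p'(1-p')^2$. On the right this follows from (1). On the left, prefix three copies of the letter, which costs exactly $y'$, and use invariance under translation by three. Consequently $H_k\lesssim(k+1)\log t$, and $\varrho=f_{k+2}/f_k$ satisfies $\log\varrho\lesssim\log t$. For $k\le r$, convexity gives the initial bound $H_k(0)\le-\log\mu'(\Omega_k)\lesssim(k+1)p'$.

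Put $\Gamma_{i,k}=\frac12\langle\nabla_if_k\,\nabla_i\log f_k\rangle'$. For a triple inside $[-k,k]$, this is nondecreasing in $k$ by convexity, and the flip contributes $-\Gamma_{i,k}$ to $\partial_sH_k$. A triple straddling an end contributes

$$
-\Gamma_{i,k+2}+\langle(a-a')\log\varrho\rangle',\qquad a=f_{k+2},\quad a'=f_{k+2}\circ\Phi_i .
$$

Let $\Psi(x)=x\log x-x+1$. For every $A\ge1$ we claim that

$$
(a-a')\log\varrho\le2A(a-a')\log(a/a')+KA^{-1}(\log t)\,f_k\Psi(\varrho).\tag{10}
$$

The left side is positive in two cases only. If $a>\max(a',f_k)$, it is at most $A(a-a')^2/a+a\log^2\!\varrho/A$. If $a<\min(a',f_k)$, write $\log(1/\varrho)=\log(a'/a)+\log(1/x)$ with $x=a'/f_k>\varrho$. The last term matters only if $x<1$, and then

$$
(a'-a)\log(1/x)\le A(a'-a)^2/a'+a'\log^2\!x/A .
$$

In both cases (10) follows from

$$
\frac{(a-a')^2}{\max(a,a')}\le(a-a')\log\frac a{a'},\qquad x\log^2x\lesssim(1+\log_+x)\Psi(x),
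$$

and the fact that $\Psi$ decreases on $(0,1)$.

Note that $\langle f_k\Psi(\varrho)\rangle'=H_{k+2}-H_k$. Put $\Lambda=(t\log t)^{1/2}$ and $\mathcal H=\sum_ke^{-k/\Lambda}H_k$, and take $A=c\Lambda$ with $c$ small. A triple straddles an end for at most two values of $k$, and lies inside for all larger $k$. Its terms $A\Gamma_{i,k+2}$ are therefore absorbed by its negative interior terms. What remains is

$$
\partial_s\mathcal H\lesssim\frac{\log t}{\Lambda}\sum_ke^{-k/\Lambda}(H_{k+2}-H_k)\lesssim\frac{\mathcal H}t .
$$

Choose $r=\lceil K\Lambda\log t\rceil$ with $K$ large. Then $\mathcal H(0)\lesssim t^{-3}\log t$, so $H_2(s)\lesssim t^{-3}\log t$ for all $s\le t$.

Entropy bounds the squared Hellinger distance. The probability that a trimer covers the origin at time $s$ is therefore $\lesssim p'+H_2(s)$. Integrating over $s$, we see that given $\Omega_r$ the spin $S_0$ flips before time $t$ with probability $o(1)$. Hence

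$$
\langle S_0(P_tS_0-F)\mid\Omega_r\rangle\ge1-|F|-o(1).
$$

Since $|F|\le1-2p$, it follows that $C(2t)\gtrsim\mu(\Omega_r)\ge e^{-Kr}$. ∎

We now apply the theorems to the sectors studied in [3]. The conclusions hold at every density $0<\rho<1$. For a periodic string, $\bar\nu$ vanishes near $q=0$.

Sector 1 (random initial configuration): By (1), the size of a sector depends only on the length of its IS. So $Q$ is the maximal entropy Markov measure on irreducible strings, and all the spectral densities are continuous. The density of $\nu$ at $q=0$ is the asymptotic variance of $\sum_n\beta\circ\theta^n$. For a mixing finite Markov chain, this vanishes only if $\beta$ has the same average on every periodic orbit. The averages on $[\uparrow\downarrow]$ and $[\uparrow\downarrow\downarrow]$ are $0$ and $(1+2p)/(1+p)$. Thus $\phi=0$ and $C(t)\asymp t^{-1/4}$.

Sector 2 $[\uparrow\downarrow\downarrow]$: Here $F'=-(2+12p+6p^2)/(1+p)^2$ on the first sublattice, and $F'=4/(1+p)^2$ on the other two. So $C(t)\asymp t^{-1/2}$ on all three.

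Sector 3 $[\uparrow\downarrow]$: Here $\theta\alpha=-\alpha$, and both bounds of Theorem 2 apply.

Sector 4 $[\uparrow\uparrow\downarrow\uparrow\downarrow\downarrow]$: Here $M=0$. On the first and third sublattices $F=\pm(1-3p)$, so $C(t)\asymp t^{-1/2}$. On the second $m_0=0$, so $C$ is integrable and $C(t)=o(1/t)$.

Other exponents arise from strings made of triples $(\xi_n,-\xi_n,\xi_n)$. These are irreducible for any stationary $\pm1$ sequence $\xi$, and have $\beta=\xi_0/(1+p)$. For instance, let $\xi$ consist of independent unbiased pairs $(\zeta,-\zeta)$, placed with a random offset. Then $\phi=2$ and $C(t)\asymp t^{-3/4}$.

Finally, compare the periodic strings

$$
[\uparrow\uparrow\downarrow\downarrow]\qquad\text{and}\qquad[\uparrow\uparrow\downarrow\ \uparrow\uparrow\downarrow\ \downarrow\uparrow\uparrow\ \downarrow\uparrow\downarrow].
$$

On the first sublattice both show the repeating pattern $\uparrow\uparrow\downarrow\downarrow$. The HCRWS correlation on a sublattice involves only the conserved spins on that sublattice, so the conjecture of [3] assigns the same decay to both. The first string has $\theta^2\alpha=-\alpha$, and therefore $C(t)\le\exp(-ct^{1/3})$. The second has $m_0=0$ and $M=1/2$, so

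$$
F'(p)=-\frac{1-6p-3p^2}{2(1+p)^2}.
$$

Its autocorrelation is of order $t^{-1/2}$ at every density except possibly $\rho=4-2\sqrt3$. The conjecture therefore fails: the other two sublattices produce a slow tail through their screening clouds.

In summary, the power laws proposed in [3] for sectors of positive density, and the law $\sigma^2(t)\asymp t^{1/2}$, hold with matching upper and lower bounds. The general rule is that the screened spin (2) replaces the bare spin of the sublattice. The alternating sector relaxes faster than any power and more slowly than any exponential. We have not closed the gap between the stretching exponents $1/3$ and $1/2$, nor decided whether the second sublattice of Sector 4 has a stretched exponential or a fast power law. The amplitudes, unequal deposition and evaporation rates, and the null sector are not treated here.
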